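\documentclass[final]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}

\newcommand{\op}[1]{\mathord{\langle}_{#1}}
\newcommand{\cl}[1]{\mathord{\rangle}_{#1}}
\newcommand{\fw}[1]{\overrightarrow{#1}}
\newcommand{\bw}[1]{\overleftarrow{#1}}

\begin{document}

\begin{frontmatter}

\title{T- and L-Shape Visibility Representations of 1-Planar Graphs:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a \textsf{T}-shape visibility representation, the vertices of a
graph are disjoint \textsf{T}-shaped polygons, and adjacent vertices
see each other horizontally or vertically. Brandenburg showed that
every 1-planar graph has such a representation of quadratic area, and
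that it can be found in linear time from a 1-planar embedding.

We give a short proof of this theorem. The graph is written as a word
of brackets and edge symbols, and the coordinates are the positions in
the word. The proof also shows that one arm of the \textsf{T} is not
needed: \textsf{L}-shapes of a single orientation suffice, with the
same bounds on area and time.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A visibility representation shows the vertices of a graph as objects
in the plane and its edges as unobstructed lines of sight. In the
classical model the objects are horizontal bars and the lines of sight
are vertical, and exactly the planar graphs can be represented
\cite{rt,tt}. Throughout, visibility is \emph{weak}: adjacent vertices
must see each other, and non-adjacent vertices may do so.

Several extensions reach beyond planarity. Dean et al.~\cite{dean} let
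a line of sight pass through a bounded number of bars. One bar is
enough for the \emph{1-planar} graphs, which can be drawn with at most
one crossing on each edge \cite{b14,eklmw}. Hutchinson et
al.~\cite{hsv} keep the objects opaque, but use rectangles and both
horizontal and vertical lines of sight.

Other orthogonal shapes came later. Evans et al.~\cite{elm} introduced
\textsf{L}-shapes. Liotta and Montecchiani \cite{lm} used them, in
four orientations, for the subclass of IC-planar graphs, and asked
whether \textsf{L}-, \textsf{T}- and $+$-shapes together suffice for
all 1-planar graphs. If a given embedding must be preserved, then
rectangles are not enough \cite{blm}, and neither are polygons with a
bounded number of corners \cite{ortho}. Brandenburg \cite{b17} allowed
the embedding to change and answered the question as follows.

\begin{theorem}[Brandenburg]\label{thm:T}
Given a 1-planar embedding of a graph $G$ with $n$ vertices, one can
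construct in $O(n)$ time a \textsf{T}-shape visibility representation
of $G$ with area $O(n^2)$. All shapes are upright.
\end{theorem}

We give a simpler proof, which yields a stronger statement at no extra
cost.

\begin{theorem}\label{thm:L}
The same holds with \textsf{L}-shapes that all have the same
orientation.
\end{theorem}

The proof in \cite{b17} brings the embedding into a normal form,
extends a leftish canonical ordering across separation pairs, and
shows that the successors of each vertex form a bitonic sequence. It
then computes a planar bar visibility representation from a numbering
of the dual graph. The crossing edges are restored by rules for
rhomboids, left- and right-trapezoids, and W-configurations.

Our proof needs no leftish ordering, no bitonicity, no dual numbering
and no planar visibility algorithm. It is confined to words, apart
from one lemma that turns a word into a drawing by an explicit
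formula. For a 3-connected part of the graph, an arbitrary canonical
ordering produces the word. Two parts are joined by substituting a
word for a symbol.

We share with \cite{b17} the preparatory step of enclosing crossings
in quadrangles and splitting the graph into 3-connected parts. It goes
back to \cite{abk,b14}, and our version is close to that of Didimo et
al.~\cite{dlmm}. Bracket words derived from canonical orderings were
used by Chuang et al.~\cite{cghkl} to compress planar graphs, and our
brackets are nested according to their canonical spanning tree. In
geometric terms, our insertion of a single vertex is modeled on the
\textsf{T}-contact representations of de Fraysseix et al.~\cite{fmr}.
To our knowledge, the crossing rule for words in
Definition~\ref{def:code} and Theorem~\ref{thm:L} are new. The
separate theorem of \cite{b17} on flat rectangles for IC-planar graphs
is not treated here.

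Sect.~\ref{sect:prelim} fixes the model and Sect.~\ref{sect:planar}
prepares the graph. Words are introduced in Sect.~\ref{sect:words},
both theorems are proved in Sect.~\ref{sect:proof}, and
Sect.~\ref{sect:general} comments on other shapes.

\section{Preliminaries}\label{sect:prelim}

Graphs are finite and simple, whereas multigraphs may have parallel
edges. As in \cite{b17}, drawings are simple, so two crossing edges
have four distinct endvertices. An embedding is given by the plane
graph in which the crossings are vertices of degree four. A 1-planar
graph with $n$ vertices has fewer than $4n$ edges \cite{bsw}, so the
input has size $O(n)$.

It is convenient to work with segments instead of polygons. A
\emph{hook} is a figure $\Gamma$ that consists of a horizontal
\emph{bar} and a vertical \emph{pylon} hanging from the left end of
the bar, both of positive length. A \emph{hook representation} assigns
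pairwise disjoint hooks to the vertices. For each edge there must be a
\emph{line of sight}: a vertical segment between the bars of its
endvertices, or a horizontal segment between their pylons, which meets
no further bar or pylon. All endpoints are integer points.

A hook representation yields polygons as follows. Scale it by five, so
that disjoint segments have $L_\infty$-distance at least five, and
replace each hook by the set of points within distance one of it. This
gives disjoint \textsf{L}-shaped polygons of one orientation.
Prolonging each thickened bar by one unit to the left gives disjoint
upright \textsf{T}-shaped polygons. In both cases every line of sight
can be given width two. For both theorems it is therefore enough to
compute, in linear time, a hook representation on an $O(n)\times O(n)$
grid.

\section{Planar and 1-Planar Graphs}\label{sect:planar}

\begin{definition}
A \emph{frame} is a plane multigraph in which every face is bounded by
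a cycle of length three or four, and
\begin{itemize}
\item[$(*)$] opposite vertices of a quadrangular face have no other
face in common.
\end{itemize}
A \emph{piece} is a frame without parallel edges. For a frame $H$, let
$H^\times$ be the graph in which two vertices are adjacent if they lie
on a common face of $H$.
\end{definition}

Condition $(*)$ says that the diagonals of the quadrangles are
parallel neither to edges nor to one another.

\begin{lemma}\label{lem:3conn}
A piece is a triangle or is 3-connected.
\end{lemma}

\begin{proof}
A piece is 2-connected, since its faces are bounded by cycles. Suppose
that removing $x$ and $y$ disconnects it. Then $x$ has a neighbor in
every component, and some two consecutive edges at $x$ lead to
different components. The face between them must contain $y$, so it is
a quadrangle with $y$ opposite to $x$. By $(*)$ there is no edge $xy$.
Hence the component changes a second time as we go around $x$. This
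gives a second such quadrangle, contrary to $(*)$.
\end{proof}

\begin{lemma}\label{lem:pieces}
From a 1-planar embedding of a connected graph $G$ with $n\ge2$
vertices, one can compute in $O(n)$ time pieces $H_1,\dots,H_r$ of
total size $O(n)$ such that
\begin{itemize}
\item $G$ is a subgraph of $H_1^\times\cup\dots\cup H_r^\times$, and
\item for $i>1$, the graphs $H_i$ and $H_1\cup\dots\cup H_{i-1}$ have
exactly two common vertices, which are adjacent in both.
\end{itemize}
\end{lemma}

\begin{proof}
We work on the sphere. For each pair of crossing edges $ac$ and $bd$,
draw four new uncrossed edges $ab,bc,cd,da$ closely along them, and
erase $ac$ and $bd$. The result is a connected plane multigraph with a
quadrangle for each crossing. If a diagonal of such a quadrangle is
parallel to an edge, put the other diagonal back. In each face other
than the quadrangles whose two diagonals are still erased, add a
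vertex and join it to every corner. We obtain a frame $P$ of size
$O(n)$ with $G\subseteq P^\times$. Here $(*)$ holds because all
diagonals, restored or not, are distinct edges of the simple graph $G$.

Two parallel edges between vertices $x$ and $y$ form a closed curve.
Cut along it, and close up each of the two sides by identifying the
two edges. This distributes the faces among two frames that share only
$x$ and $y$. Repeat until all frames are pieces.

To order the pieces, link each current frame to the vertex pairs that
are adjacent in it. Initially this incidence graph is a star. A cut
replaces one frame by two, both linked to $\{x,y\}$, and passes each
of its other links to exactly one of them. So the incidence graph
remains a tree in which the nodes containing any given vertex form a
subtree. List the pieces in preorder, starting at any piece. Then each
later piece meets its predecessors exactly in its parent pair.

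For linear time, all cuts are made at once. Bucket sorting finds all
parallel edges and diagonals. The $k$ edges of $P$ between $x$ and
$y$, in their cyclic order at $x$, divide the sphere into $k$ sectors.
The net effect of the cuts is to glue together the two edge sides that
border each sector. After regluing the faces in this way, a graph
search finds the pieces, and another one traverses the tree.
\end{proof}

Our only tool from planar graph drawing is the canonical ordering of
Kant \cite{kant}, see also \cite{bbc}. We state the properties that we
use. They hold trivially for a triangle, too.

\begin{lemma}[Kant]\label{lem:kant}
Let $H$ be a 3-connected plane graph with an edge $pq$ on its outer
face. In linear time one can find a sequence of steps that builds $H$
from the edge $pq$ as follows. The \emph{contour}
$p=c_0,c_1,\dots,c_k=q$ is initially the edge $pq$, and later the
outer cycle without this edge. For some $i<j$, a step adds in the
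outer face either
\begin{itemize}
\item[(a)] one vertex, adjacent to $c_i$, to $c_j$, and possibly to
contour vertices between them, or
\item[(b)] a path of at least two vertices, attached by one edge from
its first vertex to $c_i$ and one edge from its last vertex to $c_j$.
\end{itemize}
The new vertices replace $c_{i+1},\dots,c_{j-1}$ on the contour. The
last step is of type (a) and has $c_j=q$.
\end{lemma}

Every inner face created by a step is a face of $H$. If $H$ is a
piece, a step of type (b) therefore adds exactly two vertices and has
$j=i+1$.

\section{Visibility Representations from Words}\label{sect:words}

We describe a graph by a word with two \emph{brackets} $\op v$ and
$\cl v$ for each vertex $v$ and one \emph{token} for each edge. The
positions of $\op v$ and $\cl v$ are denoted by $a_v$ and $b_v$.

\begin{definition}\label{def:code}
Such a word is a \emph{code} of the graph if the following holds.
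\begin{itemize}
\item[(C1)] The brackets are balanced, and $\op v$ is matched with
$\cl v$.
\item[(C2)] For every edge, the innermost pair of brackets enclosing
its token exists and belongs to an endvertex $w$, the \emph{owner}.
The brackets of the other endvertex $u$ do not enclose the token.

Let $t$ be the position of the token. If $t<a_u$, we write the token
as $\fw{wu}$ and call the interval $[t,a_u]$ its \emph{forward arc}.
If $b_u<t$, we write it as $\bw{wu}$ and call $[b_u,t]$ its
\emph{backward arc}.
\item[(C3)] If two arcs $[i,k]$ and $[j,l]$ \emph{cross}, that is,
$i<j<k<l$, then the left arc $[i,k]$ is backward and the right arc
$[j,l]$ is forward.
\end{itemize}
\end{definition}

Three operations clearly preserve these conditions. We may delete the
token of an edge or the brackets of an isolated vertex, and so pass to
any subgraph. We may concatenate codes of disjoint graphs. Finally, we
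may \emph{reverse} a code by reading it from right to left, exchanging
opening with closing brackets and forward with backward arcs.

\begin{lemma}\label{lem:draw}
A code of length $N$ can be converted in $O(N)$ time into a hook
representation on the $N\times N$ grid.
\end{lemma}

\begin{proof}
Let $r_v$ be the right end of the longest backward arc starting at
$b_v$, or $r_v=b_v$ if there is none. Let $l_v$ be the left end of the
longest forward arc ending at $a_v$, or $l_v=a_v$ if there is none.
Vertex $v$ receives
\[
\text{the bar } [a_v,r_v]\times\{b_v\}
\qquad\text{and the pylon } \{a_v\}\times[l_v,b_v],
\]
see Fig.~\ref{fig:K4}. These coordinates are computed in linear time.

Different bars lie in different rows and different pylons in different
columns. Suppose that the bar of $u$ meets the pylon of $w\neq u$.
Then $a_u<a_w\le r_u$ and $l_w\le b_u<b_w$. The two bracket pairs are
not nested, so $b_u<a_w$. Hence $l_w$ and $r_u$ are positions of
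tokens, and $l_w<b_u<a_w<r_u$. This is a crossing whose left arc
$[l_w,a_w]$ is forward, contrary to (C3). So the hooks are disjoint.

For a token $\bw{wu}$ at position $t$ we have $a_u<t\le r_u$ and
$a_w<t<b_w$. Thus the segment $\{t\}\times[b_u,b_w]$ joins the bars of
$u$ and $w$. Its column contains no pylon. Suppose that it meets the
bar of a third vertex $v$, so that $b_u<b_v<b_w$ and $a_v<t\le r_v$.
If $t<b_v$, then the brackets of $v$ enclose the token more tightly
than those of $w$, contrary to (C2). Otherwise $b_u<b_v<t<r_v$. This
is a crossing of two backward arcs, contrary to (C3). So the segment
is a line of sight.

Reversing the code reflects the drawing in the line $x+y=N+1$. By this
symmetry, a token $\fw{wu}$ at position $t$ gives the horizontal line
of sight $[a_w,a_u]\times\{t\}$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.62cm,y=0.36cm]
\draw[gray,dotted] (1,1)--(14,14);
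\draw[line width=1.6pt] (1,1)--(1,14)--(14,14);
\draw[line width=1.6pt] (3,2)--(3,9)--(9,9);
\draw[line width=1.6pt] (5,4)--(5,7)--(10,7);
\draw[line width=1.6pt] (12,6)--(12,13)--(13,13);
\node[left] at (1,14) {$p$};
\node[left] at (3,9) {$u$};
\node[left] at (5,7) {$v$};
\node[left] at (12,13) {$q$};
\draw[dashed] (1,2)--(3,2) (3,4)--(5,4) (5,6)--(12,6)
  (3,8)--(12,8) (10,7)--(10,14) (1,11)--(12,11);
\node at (1,-0.3) {$\op p$};    \node at (2,-0.3) {$\fw{pu}$};
\node at (3,-0.3) {$\op u$};    \node at (4,-0.3) {$\fw{uv}$};
\node at (5,-0.3) {$\op v$};    \node at (6,-0.3) {$\fw{vq}$};
\node at (7,-0.3) {$\cl v$};    \node at (8,-0.3) {$\fw{uq}$};
\node at (9,-0.3) {$\cl u$};    \node at (10,-0.3) {$\bw{pv}$};
\node at (11,-0.3) {$\fw{pq}$}; \node at (12,-0.3) {$\op q$};
\node at (13,-0.3) {$\cl q$};   \node at (14,-0.3) {$\cl p$};
\end{tikzpicture}
\caption{A code of $K_4$ and its hooks, with dashed lines of sight.}
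\label{fig:K4}
\end{figure}

A code is \emph{rooted at $(p,q)$} if it has the form
$\op p\,X\,\op q\,\cl q\,\cl p$. The word $X$ is its \emph{body}.

\begin{lemma}\label{lem:glue}
Let $A$ and $B$ be graphs whose intersection consists of an edge $pq$
and its endvertices. Take a code of $A$ in which $p$ owns this edge,
and a code of $B$ rooted at $(p,q)$ with body $X$. Replacing the token
$\fw{pq}$ of $A$ by $X$, or the token $\bw{pq}$ by the reverse of $X$,
gives a code of $A\cup B$.
\end{lemma}

\begin{proof}
By reversal it suffices to treat $\fw{pq}$. The word $X$ is balanced
and contains all tokens of $B$, including one for $pq$. Those not
enclosed by brackets within $X$ are still owned by $p$. Each arc of
$B$ lies within $X$ or is a forward arc ending at $\op q$, and this
bracket is still to the right of $X$. So (C1) and (C2) hold, and (C3)
holds among the arcs of $B$. An arc within $X$ crosses no arc of $A$.
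An arc from $X$ to $\op q$ crosses the remaining arcs of $A$ exactly
as the arc of the replaced token did.
\end{proof}

\section{T-Visibility of 1-Planar Graphs}\label{sect:proof}

It remains to find rooted codes for the pieces.

\begin{lemma}\label{lem:code}
For every piece $H$ and every ordered pair $(p,q)$ of adjacent
vertices of $H$, a code of $H^\times$ rooted at $(p,q)$ can be
computed in linear time.
\end{lemma}

\begin{proof}
Make a face at the edge $pq$ the outer face, and build $H$ by Lemmas
\ref{lem:3conn} and~\ref{lem:kant}. Starting with
$\op p\,\fw{pq}\,\op q\,\cl q\,\cl p$, we maintain a rooted code of
the current graph together with the diagonals of its inner faces. Call
a symbol \emph{free} if it is not in the interior of an arc. The
invariant is:
\begin{quote}
The opening brackets of the contour vertices are free and occur in
contour order.
\end{quote}
Each step inserts balanced words directly after opening brackets of
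contour vertices other than $q$. No arc starts at an opening bracket,
so the inserted symbols lie in no old arc. Each end of a new arc will
be an inserted symbol or a previously free bracket. Thus new arcs do
not cross old ones, and (C3) need only be checked among the new arcs.
Conditions (C1) and (C2) can be read off the inserted words.

\smallskip\noindent\emph{Step (a).}
Let $v$ be the new vertex. The edges to be added are $vc_h$ for all
$i\le h\le j$, and $c_hc_{h+2}$ for each new inner quadrangle
$(v,c_h,c_{h+1},c_{h+2})$. Let $D_h$ be the token $\fw{c_hc_{h+2}}$ if
there is such a quadrangle, and the empty word otherwise. Insert
\[
\begin{array}{ll}
\fw{c_iv}\;\op v\;\fw{vc_j}\;\cl v\;D_i
  &\quad\text{after } \op{c_i},\\[4pt]
\bw{c_hv}\;D_h
  &\quad\text{after } \op{c_h},\text{ for } i<h<j.
\end{array}
\]
The arc of $\fw{c_iv}$ joins two consecutive symbols, and the arc of
$\fw{vc_j}$ contains all remaining new arcs. Among those, the backward
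arcs all start at $\cl v$, so they do not cross each other. The
forward arcs of the $D_h$ are pairwise disjoint, since the indices of
two quadrangles differ by at least two, and they start to the right of
$\cl v$. Hence every crossing has a backward arc on the left and a
forward arc on the right. The opening brackets of
$c_0,\dots,c_i,v,c_j,\dots,c_k$ are free and in order.

\smallskip\noindent\emph{Step (b).}
The new face is a quadrangle $(c,u,v,d)$ with $c=c_i$ and $d=c_{i+1}$.
After $\op c$ insert
\[
\fw{cu}\;\op u\;\fw{uv}\;\op v\;\fw{vd}\;\cl v\;\fw{ud}\;\cl u\;\bw{cv},
\]
as in Fig.~\ref{fig:K4}. The only new crossing has the arc of
$\bw{cv}$ on the left and the arc of $\fw{ud}$ on the right. No
opening bracket of the new contour is in the interior of a new arc,
and these brackets are in order.

\smallskip\noindent\emph{The outer face.}
If the outer face of $H$ is a triangle, we are done. Otherwise the
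final contour is $p,u,v,q$, and the diagonals $uq$ and $pv$ are
missing. Insert $\fw{uq}$ directly after $\op u$. As before, its arc
crosses no old arc. Then insert $\bw{pv}$ directly before $\op q$,
where its owner is $p$, and let $\alpha$ be its arc.

An arc $\beta$ that crosses $\alpha$ has $\cl v$ or the token
$\bw{pv}$ in its interior. In the first case $\beta$ belongs to
$\fw{vq}$ or $\fw{uq}$, because the last step was of type (a) and
added $v$. In the second case $\beta$ also ends at $\op q$, because no
arc of a rooted code ends further right. So $\beta$ is forward and is
the right arc of the crossing, as (C3) requires.

\smallskip
Keep the word and the contour as doubly linked lists, with a pointer
from each vertex to its opening bracket. Then each inserted symbol
costs constant time.
\end{proof}

Algorithm~\ref{alg:main} puts the parts together. The code of a
component with a single vertex $v$ is just $\op v\,\cl v$.

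\begin{algorithm}[ht]
\caption{HOOK-DRAWER}\label{alg:main}
\KwIn{A 1-planar embedding of a graph $G$.}
\KwOut{A hook representation of $G$.}
\ForEach{component of $G$ with at least two vertices}{
  Compute pieces $H_1,\dots,H_r$ (Lemma~\ref{lem:pieces}).\;
  Let $W$ be a code of $H_1^\times$ (Lemma~\ref{lem:code}).\;
  \For{$i=2,\dots,r$}{
    Let $pq$ be the edge that $H_i$ shares with its predecessors,
    where $p$ is its owner in $W$.\;
    Compute a code of $H_i^\times$ rooted at $(p,q)$
    (Lemma~\ref{lem:code}).\;
    Substitute its body, reversed if necessary, for the token of $pq$
    in $W$ (Lemma~\ref{lem:glue}).\;
  }
}
Concatenate the codes of the components, and delete the symbols of all
edges and vertices that are not in $G$.\;
Draw the resulting code (Lemma~\ref{lem:draw}).\;
\end{algorithm}

By Sect.~\ref{sect:prelim}, the next lemma establishes Theorems
\ref{thm:T} and~\ref{thm:L}.

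\begin{lemma}
HOOK-DRAWER takes $O(n)$ time and returns a hook representation of $G$
on the $6n\times6n$ grid.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:pieces}, \ref{lem:glue} and~\ref{lem:code}, after
round $i$ the word $W$ is a code of
$H_1^\times\cup\dots\cup H_i^\times$. Hence the final word is a code
of $G$. It has $2n$ brackets and fewer than $4n$ tokens, and
Lemma~\ref{lem:draw} gives the representation.

Each vertex pair in the tree of Lemma~\ref{lem:pieces} keeps a pointer
to its current token. Round $i$, including a possible reversal of the
new body, then takes time linear in the size of $H_i$. These sizes sum
to $O(n)$, and all other operations take linear time.
\end{proof}

\section{General Shape Visibility Graphs}\label{sect:general}

Brandenburg \cite{b17} conjectured that some \textsf{T}-visibility
graph has no \textsf{L}-shape visibility representation. By
Theorem~\ref{thm:L}, such a graph cannot be 1-planar. In his ordering
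of shapes the rectangle lies below the \textsf{L}. Our construction
does not extend to rectangles, since it places hooks inside the angles
of other hooks. This leaves the following question.

\medskip\noindent\textbf{Problem.}
Does every 1-planar graph have a weak rectangle visibility
representation if the embedding may be changed?

\begin{thebibliography}{99}

\bibitem{abk}
M.~J. Alam, F.~J. Brandenburg, and S.~G. Kobourov.
Straight-line grid drawings of 3-connected 1-planar graphs.
In \emph{Graph Drawing 2013}, LNCS 8242, pages 83--94, 2013.

\bibitem{bbc}
M.~Badent, U.~Brandes, and S.~Cornelsen.
More canonical ordering.
\emph{J. Graph Algorithms Appl.}, 15(1):97--126, 2011.

\bibitem{blm}
T.~Biedl, G.~Liotta, and F.~Montecchiani.
On visibility representations of non-planar graphs.
arXiv:1511.08592, 2015.

\bibitem{bsw}
R.~Bodendiek, H.~Schumacher, and K.~Wagner.
Bemerkungen zu einem Sechsfarbenproblem von G.~Ringel.
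\emph{Abh. Math. Sem. Univ. Hamburg}, 53:41--52, 1983.

\bibitem{b14}
F.~J. Brandenburg.
1-visibility representations of 1-planar graphs.
\emph{J. Graph Algorithms Appl.}, 18(3):421--438, 2014.

\bibitem{b17}
F.~J. Brandenburg.
T-shape visibility representations of 1-planar graphs.
arXiv:1702.05265, 2017.

\bibitem{cghkl}
R.~C.-N. Chuang, A.~Garg, X.~He, M.-Y. Kao, and H.-I. Lu.
Compact encodings of planar graphs via canonical orderings and
multiple parentheses.
In \emph{ICALP 1998}, pages 118--129, 1998. arXiv:cs/0102005.

\bibitem{dean}
A.~M. Dean, W.~Evans, E.~Gethner, J.~D. Laison, M.~A. Safari, and
W.~T. Trotter.
Bar $k$-visibility graphs.
\emph{J. Graph Algorithms Appl.}, 11(1):45--59, 2007.

\bibitem{fmr}
H.~de~Fraysseix, P.~Ossona~de~Mendez, and P.~Rosenstiehl.
On triangle contact graphs.
\emph{Combin. Probab. Comput.}, 3:233--246, 1994.

\bibitem{ortho}
E.~Di~Giacomo, W.~Didimo, W.~S. Evans, G.~Liotta, H.~Meijer,
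F.~Montecchiani, and S.~K. Wismath.
Ortho-polygon visibility representations of embedded graphs.
arXiv:1604.08797, 2016.

\bibitem{dlmm}
W.~Didimo, G.~Liotta, S.~Mehrabi, and F.~Montecchiani.
1-bend RAC drawings of 1-planar graphs.
arXiv:1608.08418, 2016.

\bibitem{eklmw}
W.~S. Evans, M.~Kaufmann, W.~Lenhart, T.~Mchedlidze, and S.~K. Wismath.
Bar 1-visibility graphs vs.\ other nearly planar graphs.
\emph{J. Graph Algorithms Appl.}, 18(5):721--739, 2014.

\bibitem{elm}
W.~S. Evans, G.~Liotta, and F.~Montecchiani.
Simultaneous visibility representations of plane $st$-graphs using
L-shapes.
arXiv:1505.04388, 2015.

\bibitem{hsv}
J.~P. Hutchinson, T.~Shermer, and A.~Vince.
On representations of some thickness-two graphs.
\emph{Comput. Geom.}, 13:161--171, 1999.

\bibitem{kant}
G.~Kant.
Drawing planar graphs using the canonical ordering.
\emph{Algorithmica}, 16:4--32, 1996.

\bibitem{lm}
G.~Liotta and F.~Montecchiani.
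L-visibility drawings of IC-planar graphs.
arXiv:1507.08879, 2015.

\bibitem{rt}
P.~Rosenstiehl and R.~E. Tarjan.
Rectilinear planar layouts and bipolar orientations of planar graphs.
\emph{Discrete Comput. Geom.}, 1:343--353, 1986.

\bibitem{tt}
R.~Tamassia and I.~G. Tollis.
A unified approach to visibility representations of planar graphs.
\emph{Discrete Comput. Geom.}, 1:321--341, 1986.

\end{thebibliography}

\end{document}
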